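\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On variable viscosity and instability at all Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study plane Couette flow for the 2D Navier--Stokes equations with a stratified viscosity that is carried by the fluid. For an open and dense set of viscosity profiles in $H^s$, $1\le s<3/2$, we prove that this flow is linearly unstable at all Reynolds numbers simultaneously, creeping flow included. This holds both on $\T\times\R$ and between no-slip walls, and the exponent $3/2$ is sharp. For smooth profiles the instability is nonlinear. We also construct unstable monotone profiles at every positive Reynolds number, and we show that on long domains every lubricating layer is unstable, however weak and smooth it is.
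\end{abstract}
\maketitle

\section{Introduction}

This article is about a two-dimensional incompressible fluid whose viscosity $\nu(t,x,y)>0$ varies in space and moves with the flow:
\begin{align}\label{NS}
\left\{\begin{aligned}
&R(\p_t v+v\cdot\nabla v)-\dv(\nu Sv)+\nabla p=0,\qquad \dv v=0,\\
&\p_t\nu+v\cdot\nabla\nu=0.
\end{aligned}\right.
\end{align}
Here $Sv=\nabla v+(\nabla v)^T$, and $R\ge0$ is the Reynolds number. The domain is $\T\times I$ with $\T=\R/2\pi\mathbb Z$, and either $I=\R$ or $I=(-1,1)$. We refer to \cite{Lions,LiaoZimmermann} for the Cauchy problem. Each positive function $\mu(y)$ gives a stationary solution, the \emph{stratified Couette flow}
\begin{align}\label{shear}
\nu=\mu(y),\qquad \bar v=(U(y),0),\qquad U(y)=\int_0^y\frac{dz}{\mu(z)}.
\end{align}
In the channel the fluid adheres to the walls, which move with the velocities $U(\pm1)$. We have set the shear stress $\mu U'$ equal to $1$. Other positive values only rescale time and $R$.

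For constant viscosity, Couette flow is linearly stable at every Reynolds number. On $\T\times\R$ this is an explicit computation, and in the channel it is Romanov's theorem \cite{Romanov}. Liao and Zillinger \cite{LiaoZillinger} studied the flows \eqref{shear} on $\T\times\R$ with the viscosity \emph{frozen} at $\mu(y)$. For small and gradually varying $\mu$ they established linear stability and enhanced dissipation.

Their motivation was the observation that viscosity stratification can also destabilize, and that it can do so in very slow flows. This effect was found for two immiscible layers by Yih \cite{Yih} at long wavelengths and by Hooper and Boyd \cite{HooperBoyd} at short wavelengths. Li \cite{Li} considered three layers. Continuous stratification was studied by Craik \cite{Craik} and later in \cite{ECL,TalonMeiburg,GDR}; see \cite{GS} for a survey. In all these works the viscosity is advected by the flow. They rely on asymptotic expansions or on numerics. We know of no earlier proof of instability for a smooth stratification at small or moderate Reynolds number, either linear or nonlinear.

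We show that in \eqref{NS} instability is the typical behavior, and that it has no critical Reynolds number. For $s\ge1$ let $X^s$ be the closure of the smooth functions on $\bar I$ with compactly supported derivative in the norm
\[
\|f\|_{X^s}=\|f\|_{L^\infty}+\|f'\|_{H^{s-1}(I)}.
\]
In the channel this is $H^s(I)$. The set of \emph{profiles} is $\cP^s=\{\mu\in X^s:\inf\mu>0\}$. A profile is called \emph{smooth} if it is $C^\infty$ and $\mu'$ has compact support. A \emph{mode} with wave number $k$ is a nonzero solution
\[
e^{ik(x-ct)}(u(y),\theta(y)),\qquad u\in H^1_0(I),\quad \theta\in L^2(I),
\]
of the equations linearized at \eqref{shear}. Its \emph{growth rate} is $k\im c$. The profile is \emph{unstable at $R$} if there is a mode with $k\in\N$ and positive growth rate.

\begin{thm}\label{thm:main}
Let $I=\R$ or $I=(-1,1)$.
\begin{enumerate}
\item[(a)] Let $1\le s<3/2$. There is an open and dense set $\mathcal U\subset\cP^s$ with the following property. For each $\mu\in\mathcal U$ there are $k\in\N$ and $\lambda_0>0$ such that, for \emph{every} $R\in[0,\infty)$, there is a mode with wave number $k$ and growth rate at least $\lambda_0$.
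\item[(b)] Let $\mu$ be a smooth profile which is unstable at some $R>0$. Then there are $\kappa_0>0$, smooth perturbations $(u^\delta,\theta^\delta)$ of size $O(\delta)$ in every $H^N$, and times $T_\delta=O(|\log\delta|)$, such that for small $\delta>0$ every weak solution of \eqref{NS} with initial data $(\bar v+u^\delta,\mu+\theta^\delta)$ satisfies
\[
\Bigl\|v(T_\delta)-\frac1{2\pi}\int_\T v(T_\delta)\,dx\Bigr\|_{L^2}\ge\kappa_0 .
\]
\item[(c)] Let $s>3/2$ and $M\ge1$. There is $\eps_0>0$ such that a profile with $M^{-1}\le\mu\le M$ and $\|\mu'\|_{H^{s-1}}\le\eps_0$ is not unstable at any $R\ge0$ if $I=\R$, and is not unstable at $R=0$ if $I=(-1,1)$. In particular, \textup{(a)} fails for $s>3/2$ in both geometries.
\end{enumerate}
\end{thm}

Weak solutions are defined in Section \ref{sec:nonlinear}. Our second theorem concerns two classes of profiles that are natural in applications.

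\begin{thm}\label{thm:classes}\leavevmode
\begin{enumerate}
\item[(a)] Let $I=\R$ or $I=(-1,1)$, let $1\le s<3/2$ and let $R>0$. Every smooth non-decreasing profile is the limit in $X^s$ of smooth non-decreasing profiles that are unstable at $R$.
\item[(b)] Let $I=\R$ and $R_0>0$. Let $\mu$ be a smooth profile which equals $1$ outside a bounded set and satisfies
\[
V:=\int_\R\Bigl(\frac1\mu-1\Bigr)dy>0 .
\]
Then for all sufficiently small real $k>0$ and all $R\ge R_0$ there is a mode with wave number $k$ and growth rate $(1+O(\sqrt k))\sqrt{kV/2}$. On the cylinder of circumference $2\pi/k$ the conclusion of Theorem \ref{thm:main}\textup{(b)} holds.
\end{enumerate}
\end{thm}

Several remarks help to place these statements.
\begin{itemize}
\item For frozen viscosity and small $R$, the energy method shows that all $x$-dependent perturbations decay, whatever the profile. The instability at small $R$ is thus entirely due to the transport of $\nu$, and there is no conflict with \cite{LiaoZillinger}.
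\item In Theorem \ref{thm:classes}(a) the function $U''=-\mu'/\mu^2$ has one sign. These flows have no unstable inviscid mode by Rayleigh's criterion, so their instability is caused by viscosity. The coefficient that produces it (Proposition \ref{prop:model}(c)) is a weak-contrast form of the one found by Hooper and Boyd.
\item The exponent $3/2$ is the one that Lin and Zeng \cite{LinZeng} identified for the \emph{vorticity} in the Euler equations; see also \cite{SZ}. Like them we insert a thin layer into the profile. The reduction of a thin layer to a scalar dispersion relation goes back to the vorticity defects of Balmforth, del-Castillo-Negrete and Young \cite{BDY}. The new task is to control the viscous response to such a layer for all $R$ at once. At $R=0$ this response vanishes for constant viscosity in an unbounded fluid, so a second layer is needed.
\item Theorem \ref{thm:classes}(b) applies to profiles that are arbitrarily close to $1$ in $C^\infty$. Hence $\eps_0$ in Theorem \ref{thm:main}(c) must depend on the period. The growth rate is that of the inviscid long-wave theory, in the spirit of \cite{DH}.
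\item The growth rates in Theorem \ref{thm:main}(a) are positive but very small. Part (c) is a spectral statement, and we do not prove nonlinear stability for $s>3/2$. We do not treat pressure-driven flows or diffusion of $\nu$.
\end{itemize}

The following consequence should be compared with Romanov's theorem.

\begin{cor}
For all $\alpha\in(0,1)$ and $\eta>0$ there is a smooth profile on $(-1,1)$ with $\|\mu-1\|_{C^\alpha}<\eta$ whose no-slip Couette flow is linearly unstable at every $R\ge0$ and nonlinearly unstable at every $R>0$.
\end{cor}

\begin{proof}
Choose $s\in[1,3/2)$ with $s>\alpha+1/2$, so that $X^s\subset C^\alpha$. Since $\mathcal U$ is open and dense, it contains smooth profiles arbitrarily close to $1$. Apply Theorem \ref{thm:main}(a) and (b).
\end{proof}

The proofs are arranged in five sections.
\begin{itemize}
\item Section \ref{sec:notation} rewrites the eigenvalue problem in a form whose estimates do not depend on $R$.
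\item Section \ref{sec:model} computes the response of a nearly homogeneous, unbounded fluid to a point source of viscosity.
\item Section \ref{sec:local} localizes the general problem to this model and proves part (a) of both theorems.
\item Section \ref{sec:stability} proves Theorem \ref{thm:main}(c) and constructs the long waves of Theorem \ref{thm:classes}(b).
\item Section \ref{sec:nonlinear} proves nonlinear instability by Grenier's method \cite{Grenier}.
\end{itemize}

\section{Stationary Solutions and Normal Modes}\label{sec:notation}

With $v=\bar v+u$ and $\nu=\mu+\theta$, the equations \eqref{NS} become $\dv u=0$ and
\begin{align}\label{pert}
\begin{split}
R(\p_tu+U\p_xu+u\cdot\nabla\bar v)-\dv(\mu Su+\theta S\bar v)+\nabla p&=F,\\
\p_t\theta+U\p_x\theta+\mu'u_2&=H,
\end{split}
\end{align}
where
\begin{align}\label{quad}
F=-R\,u\cdot\nabla u+\dv(\theta Su),\qquad H=-u\cdot\nabla\theta .
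\end{align}
The linearized equations are \eqref{pert} with $F=H=0$. For a wave number $k\neq0$ we write $u=(\psi',-ik\psi)$ with $\psi\in H^2_0(I)$, and we set
\[
D_k=k^2-\p_y^2,\qquad \cA=D_k+ikR\,\frac{U-c}{\mu},\qquad \|\varphi\|_k^2=\int|\varphi'|^2+k^2|\varphi|^2 .
\]
We denote by $\|\cdot\|_{k,*}$ the corresponding norm on the dual of $H^1$. All pairings are bilinear. For $\mu\in\cP^1$ the product $\mu''\psi$ is the functional $\varphi\mapsto-\int\mu'(\psi\varphi)'$.

\begin{lem}[Stress formulation]\label{lem:system}
Let $k\im c>0$, and let all functions in \eqref{pert} be proportional to $e^{ik(x-ct)}$. Then \eqref{pert} is equivalent to
\begin{align}\label{system}
\begin{split}
&\theta=\frac{\mu'\psi+H/(ik)}{U-c},\qquad D_k\psi=\frac{\theta}{\mu^2}-\frac w\mu,\\
&\cA w=2k^2\Bigl(\mu''\psi+\frac\theta\mu\Bigr)+\frac{RH}{\mu^2}+F_1'-ikF_2 .
\end{split}
\end{align}
\end{lem}

\begin{proof}
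The first equation is the transport equation, and the second defines $w$. Since $U'=1/\mu$, the perturbation of the shear stress is
\[
\sigma=\mu(\psi''+k^2\psi)+\theta/\mu=w+2k^2\mu\psi.
\]
Applying $\p_y(\cdot)_1-\p_x(\cdot)_2$ to the momentum equation gives the equivalent equation
\[
ikR\bigl[(U-c)(\psi''-k^2\psi)-U''\psi\bigr]=(\p_y^2+k^2)\sigma-4k^2(\mu\psi')'+F_1'-ikF_2 .
\]
By $U''=-\mu'/\mu^2$ and the first two equations, the left side equals $ikR(U-c)w/\mu-RH/\mu^2$. On the right side,
\begin{align*}
(\p_y^2+k^2)\sigma-4k^2(\mu\psi')'
&=(\p_y^2+k^2)w+2k^2\bigl[\mu''\psi-\mu(\psi''-k^2\psi)\bigr]\\
&=-D_kw+2k^2(\mu''\psi+\theta/\mu).\qedhere
\end{align*}
\end{proof}

The shear stress is also used as a good unknown in \cite{LiaoZimmermann}. Its advantage here is that, for $F=H=0$, the Reynolds number enters \eqref{system} only through $\cA$. The potential of $\cA$ has real part at least $k^2$, so the following standard facts apply uniformly in $R$.

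\begin{lem}\label{lem:airy}
Let $J$ be $\R$ or a bounded interval, and let $q$ be continuous on $\bar J$ with $\re q\ge\kappa^2>0$. For $g\in H^1(J)'$ there is a unique $w\in H^1_0(J)$ with $-w''+qw=g$ in distributions, and $\|w\|_\kappa\le\|g\|_{\kappa,*}$. If $J=\R$, then $w$ is unique even in $L^2$, and for a finite measure $g$
\begin{align}\label{kato}
|w|\le\frac1{2\kappa}e^{-\kappa|\cdot|}*|g| .
\end{align}
\end{lem}

\begin{proof}
On bounded intervals this is the Lax--Milgram lemma. On $\R$ we exhaust by bounded intervals and take a weak limit. If $w\in L^2(\R)$ solves the homogeneous equation, we test with $\chi^2\bar w$ for a cut-off $\chi$ and take real parts. This gives $\|\chi w\|_\kappa\le\|\chi'w\|_{L^2}$, and hence $w=0$. Finally, Kato's inequality gives $D_\kappa|w|\le|g|$, and \eqref{kato} follows by comparison.
\end{proof}

We will use two scalings of \eqref{system} with $F=H=0$. For $a>0$, the parameters $(\mu,R,c)$ admit a mode if and only if $(\mu/a,R/a^2,ac)$ do. Moreover, the substitution
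\begin{align}\label{scaling}
Y=ky,\qquad \rho=R/k^2,\qquad (U,c,\theta,w)\mapsto(kU,kc,k^{-2}\theta,k^{-2}w)
\end{align}
turns \eqref{system} into the same system with wave number $1$ and Reynolds number $\rho$, for the profile $\mu(Y/k)$ on the interval $kI$. It preserves the growth rate.

\section{A Model Case and Response Coefficients}\label{sec:model}

In this section $I=\R$, $k=1$ and $c=0$. We write $D=D_1$ and $\cA_\rho=D+i\rho Y$. A thin layer at $Y=0$ acts in \eqref{system} like a multiple of the Dirac mass $\theta=\delta_0$. For $\mu=1$ the response to this source is
\[
w^\rho=2\cA_\rho^{-1}\delta_0,\qquad \psi^\rho=D^{-1}(\delta_0-w^\rho).
\]
We also need its first variation for the profile $1+\eps b$. Let $b$ be smooth and real, with $b=0$ on $(-\infty,0]$ and $b'\in C_c^\infty(0,\infty)$. Put $\beta(Y)=Yb(Y)+\int_0^Yb$, and define $(\psi_1,w_1)$ by
\begin{align}\label{variation}
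\cA_\rho w_1=2b''\psi^\rho+\frac{2b'\psi^\rho}{Y}+i\rho\beta w^\rho,\qquad
D\psi_1=\frac{b'\psi^\rho}Y+bw^\rho-w_1 .
\end{align}
The \emph{response coefficients} are $G_0(\rho)=\psi^\rho(0)$ and $G_1(\rho)=\psi_1(0)$.

\begin{prop}\label{prop:model}
The functions $\psi^\rho,w^\rho,\psi_1,w_1$ are $O(e^{-|Y|/2})$, locally uniformly in $\rho\ge0$. The coefficients $G_0,G_1$ are continuous on $[0,\infty)$, and the following holds.
\begin{enumerate}
\item[(a)] $G_0(0)=0$, and $G_0(\rho)>0$ for $\rho>0$.
\item[(b)] If $b\ge0$ is nonzero and supported in $(1,2)$, then $G_1(0)>0$.
\item[(c)] There is a non-decreasing $b$ with $\im G_1(\rho)\le-\rho/8$ for all small $\rho\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{kato}, the operators $\cA_\rho^{-1}$ and $D^{-1}$ preserve bounds of the form $Ce^{-a|Y|}$ with $0<a<1$. Multiplication by $Y$ or $\beta$ costs an arbitrarily small part of $a$. This gives the decay. On such functions
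\begin{align}\label{resolvent}
\cA_\rho^{-1}-\cA_{\rho'}^{-1}=-i(\rho-\rho')\cA_\rho^{-1}Y\cA_{\rho'}^{-1},
\end{align}
which gives the continuity.

\noindent\textbf{Proof of (a).} In Fourier variables, $(1+\eta^2)\hat w^\rho-\rho\,\p_\eta\hat w^\rho=2$. Let $z=\eta+\eta^3/3$, and define $f(z)=(1+\eta^2)^{-1}$, so that $d\eta=f\,dz$. Since the homogeneous solution $e^{z/\rho}$ grows, we have
\[
\hat w^\rho=2\int_0^\infty e^{-t}f(z+\rho t)\,dt.
\]
Now $G_0=\frac1{2\pi}\int f\,(1-\hat w^\rho)\,d\eta$, with $\int f\,d\eta=\pi$ and $\int f^3dz=\pi/2$. Therefore
\[
G_0(\rho)=\frac1\pi\int_0^\infty e^{-t}\Bigl(\int f(z)^3dz-\int f(z)^2f(z+\rho t)\,dz\Bigr)dt .
\]
The bracket vanishes for $\rho=0$. For $\rho t>0$ it is positive by H\"older's inequality, because $f$ is not proportional to any of its nontrivial translates.

\noindent\textbf{Proof of (b).} Let $K_n=D^{-n}\delta_0$. These functions are even, and for $Y\ge0$
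\[
K_1=\frac{e^{-Y}}2,\qquad K_2=\frac{(1+Y)e^{-Y}}4,\qquad K_3=\frac{(3+3Y+Y^2)e^{-Y}}{16}.
\]
Furthermore $K_4(0)=5/32$, and hence $K_4''(0)=K_4(0)-K_3(0)=-1/32$. Put $\phi^\rho=\cA_\rho^{-1}K_1$. Since $\cA_\rho$ is symmetric for the bilinear pairing, \eqref{variation} gives
\begin{align}\label{G1}
G_1(\rho)=\int K_1bw^\rho+(K_1-2\phi^\rho)\frac{b'\psi^\rho}Y-2\phi^\rho\psi^\rho b''-i\rho\,\beta\phi^\rho w^\rho\;dY .
\end{align}
At $\rho=0$ we have $w^0=2K_1$, $\phi^0=K_2$ and $\psi^0=K_1-2K_2=-\frac12|Y|e^{-|Y|}$. In particular $G_1(0)$ is real for every $b$. For $b$ as in (b), integration by parts yields
\begin{align*}
G_1(0)&=\frac14\int\bigl(2b+Yb'+Y(1+Y)b''\bigr)e^{-2Y}dY\\
&=\frac14\int b\,(4Y^2-2Y-1)e^{-2Y}dY>0 .
\end{align*}

\noindent\textbf{Proof of (c).} We use \eqref{resolvent} together with $YK_1=-2K_2'$ and $YK_2=-4K_3'$. Up to errors $O(\rho^2e^{-|Y|/2})$ this gives
\[
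w^\rho=2K_1+4i\rho K_3',\qquad \psi^\rho=\psi^0-4i\rho K_4',\qquad \phi^\rho=K_2+4i\rho K_4' .
\]
Inserting these in \eqref{G1}, we obtain $\im G_1(\rho)=\rho\,\Gamma(b)+O(\rho^2)$ with
\[
\Gamma(b)=4\int bK_1K_3'-12\int b'\,\frac{\psi^0K_4'}Y+8\int b'\bigl(K_4'(\psi^0-K_2)\bigr)'-2\int\beta K_1K_2 .
\]
Let $b(Y)=b_0(Y/a)$, where $b_0$ increases smoothly from $0$ to $1$ on $(1,2)$, and let $a\downarrow0$. Then $b\to1$ and $\beta\to2Y$ on $(0,\infty)$, while $b'$ concentrates at $0^+$. Since $\int_0^\infty Y(1+Y)e^{-2Y}dY=1/2$, the four terms converge to
\[
-\frac1{16},\qquad 0,\qquad -8K_4''(0)K_2(0)=\frac1{16},\qquad -\frac14 .
\]
Thus $\Gamma(b)\to-1/4$, and it suffices to fix a small $a$.
\end{proof}

\section{Localization and Unstable Eigenvalues}\label{sec:local}

We now insert the model into an arbitrary profile at the small scale $1/k$. Let $\mu_0$ be a smooth profile with $\mu_0=1$ on $[-d,d]$, where $0<d<1$. We fix smooth functions $b$ and $m$ in one of two ways.
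\begin{itemize}
\item[(A)] $b$ is as in Proposition \ref{prop:model}(b), and $m\in C_c^\infty(-1,1)$ satisfies $\int m=-1$.
\item[(B)] $b$ is as in Proposition \ref{prop:model}(c), and $m$ is non-decreasing with $m=0$ on $(-\infty,-1]$ and $m=1$ on $[1,\infty)$.
\end{itemize}
For large $k\in\N$ we set $\eps=k^{-3}$, $A=k^{16}$, $h=e^{-k}$ and consider
\begin{align}\label{family}
\mu(y)=\mu_0(y)+\eps\,b(ky)+Ah\,m(ky/h)+r(y),\qquad \|r\|_{X^1}\le h^2 .
\end{align}

\begin{prop}\label{prop:local}
In case \textup{(A)} there is $k_0$ such that for all $k\ge k_0$, all $r$ and all $R\ge0$ the profile \eqref{family} has a mode with wave number $k$ and growth rate at least $h$. In case \textup{(B)} the same holds for each fixed $R>0$, with $k_0$ depending on $R$.
\end{prop}

We work in the variables \eqref{scaling}. Thus $J=\R$ or $J=(-k,k)$, and $\cA=-\p_Y^2+q$ with $q=1+i\rho(U-c)/\mu$. We abbreviate $\|\cdot\|=\|\cdot\|_1$ and $\|\cdot\|_*=\|\cdot\|_{1,*}$. We look for an eigenvalue
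\[
c=h\zeta,\qquad \zeta\in Q:=\{\zeta\in\mathbb C:\ \im\zeta\ge k^6,\ |\zeta|\le k^{17}\}.
\]
Unless stated otherwise, constants depend only on $\mu_0,b,m$. Limits as $k\to\infty$ are uniform in $\rho\ge0$, $r$ and $\zeta$. In these variables $C^{-1}\le\mu\le C$, $\|\mu'\|_{L^2(J)}\to0$ and $c\to0$.

We first state three lemmas and deduce the proposition from them. The first lemma deals with the walls. Given $f,g\in H^1(J)'$, we seek $\psi\in H^1_0(J)$ and $w\in H^1(J)$ such that
\begin{align}\label{P}
\int_J\psi'\varphi'+\psi\varphi+\frac{w\varphi}\mu=\langle f,\varphi\rangle\quad\text{for all }\varphi\in H^1(J),\qquad \cA w=2g\ \text{ in }\mathcal D'(J).
\end{align}
For $f\in L^2$ the first condition says that $\psi\in H^2_0(J)$ and $D\psi=f-w/\mu$.

\begin{lem}[Solution operator]\label{lem:S}
For large $k$, problem \eqref{P} has a unique solution $\psi=\cS(f,g)$. The operator $\cS$ is continuous in $c$, and $\|\cS(f,g)\|\le C(\|f\|_*+\|g\|_*)$. Moreover, $w=w_0+w_\p$, where $\cA w_0=2g$, $\|w_0\|\le2\|g\|_*$ and
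\[
\sup_{|Y|\le k/2}|w_\p|\le o(1)\,(\|f\|_*+\|g\|_*)\qquad\text{as }k\to\infty .
\]
\end{lem}

By Lemma \ref{lem:system}, a mode is a nonzero solution of
\begin{align}\label{fixed}
\psi=\cS\Bigl(\frac\theta{\mu^2},\ \mu''\psi+\frac\theta\mu\Bigr),\qquad \theta=\frac{\mu'\psi}{U-c}.
\end{align}
We isolate the contribution of the thin layer by defining $Z$ and $\cB$ through
\[
Z(\zeta)=A\int\frac{m'(t)}{t-\zeta}\,dt,\qquad
\Bigl(\frac\theta{\mu^2},\ \mu''\psi+\frac\theta\mu\Bigr)=Z(\zeta)\psi(0)\,(\delta_0,\delta_0)+\cB\psi .
\]

\begin{lem}[Thin layer]\label{lem:B}
As an operator from $H^1(J)$ to pairs of functionals, $\cB$ has norm at most $C/k$. If $\psi$ is supported in $[-kd,kd]$, then
\begin{align}\label{Bexp}
\cB\psi=\eps\Bigl(\frac{b'\psi}Y,\ b''\psi+\frac{b'\psi}Y\Bigr)+O(\eps^2\|\psi\|).
\end{align}
\end{lem}

For large $k$ we may therefore define
\[
\Phi=(1-\cS\cB)^{-1}\cS(\delta_0,\delta_0),\qquad G(\zeta)=\Phi(0).
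\]
The function $G$ is continuous on $Q$, and $|G|\le C$. If the \emph{dispersion relation}
\begin{align}\label{dispersion}
Z(\zeta)G(\zeta)=1
\end{align}
holds, then $\Phi$ is a nonzero solution of \eqref{fixed}.

\begin{lem}[Response]\label{lem:G}
There is $\rho_1>0$ such that for large $k$
\begin{align*}
G&=G_0(\rho)+\eps G_1(\rho)+O(\eps^2)&&\text{if }0\le\rho\le\rho_1,\\
|G-\tfrac12|&\le\tfrac14&&\text{if }\rho\ge\rho_1 .
\end{align*}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We solve \eqref{dispersion} by Brouwer's theorem on the compact convex set $Q$. The resulting growth rate is $h\im\zeta\ge h$.

\noindent\textbf{Case (A).} By Proposition \ref{prop:model}(a),(b) and continuity, there is $\rho_2>0$ such that $G_0\ge0$ and $\re G_1\ge G_1(0)/2>0$ on $[0,\rho_2]$. On $[\rho_2,\rho_1]$ the function $G_0$ has a positive lower bound. Hence Lemma \ref{lem:G} gives a constant $c_0>0$ such that, for large $k$,
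\[
\re G\ge c_0k^{-3}\qquad\text{for all }\rho\ge0 .
\]
Integration by parts gives
\[
Z=A\int\frac{m(t)}{(t-\zeta)^2}\,dt=-A\zeta^{-2}E(\zeta),\qquad E=1+O(k^{-6}).
\]
So \eqref{dispersion} follows from $\zeta=i(AGE)^{1/2}$, where we take the principal root. Since $|\arg(GE)|\le2\pi/3$, the right side is continuous in $\zeta$. Its imaginary part is at least $\frac12|AGE|^{1/2}\ge C^{-1}k^{13/2}$, and its modulus is at most $Ck^8$. It thus maps $Q$ into itself.

\noindent\textbf{Case (B).} Now $Z=-A\zeta^{-1}E(\zeta)$ with $E=1+O(k^{-6})$, and \eqref{dispersion} reads $\zeta=-AGE$. Here $\rho=R/k^2\to0$, and $G_0$ is real. By Proposition \ref{prop:model}(c) and Lemma \ref{lem:G},
\[
\im G\le-\tfrac18Rk^{-5}+Ck^{-6}.
\]
Hence $\im(-AGE)\ge\frac18Rk^{11}-Ck^{10}$ and $|AGE|\le Ck^{16}$. For large $k$ this again maps $Q$ into itself.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(a) and \ref{thm:classes}(a)]
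Let $1\le s<3/2$, and let $\tilde\mu$ be a smooth profile. Let $\chi$ be a cut-off with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define $\mu_0$ by $\mu_0(0)=\tilde\mu(0)$ and $\mu_0'=(1-\chi(\cdot/d))\tilde\mu'$. By interpolation between $L^2$ and $H^1$,
\[
\|\mu_0-\tilde\mu\|_{X^s}\le Cd^{3/2-s}.
\]
For small $d$, the function $\mu_0$ is therefore a smooth profile close to $\tilde\mu$, and it is constant on $[-d,d]$. It is non-decreasing if $\tilde\mu$ is. By the first scaling in Section \ref{sec:notation} we may assume $\mu_0(0)=1$. The two layers in \eqref{family} satisfy
\[
\|\eps b(k\,\cdot)\|_{X^s}+\|Ah\,m(k\cdot/h)\|_{X^s}\le C\eps k^{s-1/2}+CAk^{s-1/2}h^{3/2-s}\longrightarrow0 .
\]
In case (A), each set $\{\mu\in\cP^s:\|r\|_{X^1}<h^2\}$ in \eqref{family} is open in $\cP^s$. Let $\mathcal U$ be the union of these sets over all $\mu_0$ and all $k\ge k_0$, together with their positive multiples. This set is open and dense, and by Proposition \ref{prop:local} it has the required property. In case (B) with $r=0$ the profile \eqref{family} is smooth and non-decreasing, which proves Theorem \ref{thm:classes}(a).
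\end{proof}

\subsection{Proof of Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Let $w_0\in H^1_0(J)$ solve $\cA w_0=2g$, as in Lemma \ref{lem:airy}. Given $w$, the first identity in \eqref{P} determines $\psi\in H^1(J)$, and $\|\psi\|=\|f-w/\mu\|_*$. If $J=\R$, then $w=w_0$ and the bounds follow. Continuity in $c$ follows from the resolvent identity, since a change of $c$ changes $q$ by a bounded function.

Now let $J=(-k,k)$. Then $w=w_0+w_\p$ with $w_\p=\sum_\pm a_\pm\gamma_\pm w_\pm$, where
\[
\cA w_\pm=0,\qquad w_\pm(\pm k)=1,\qquad w_\pm(\mp k)=0,\qquad \gamma_\pm=|q(\pm k)|^{1/2}\ge1 .
\]
Testing with $e^{\pm Y-k}$ shows that $\psi$ vanishes at both end points if and only if
\begin{align}\label{moments}
\int_J\frac{w_\p}\mu\,e^{\pm Y-k}\,dY=\Bigl\langle f-\frac{w_0}\mu,\ e^{\pm Y-k}\Bigr\rangle .
\end{align}
This is a $2\times2$ system for $a_\pm$. It is continuous in $c$, and its right side is bounded by $C(\|f\|_*+\|g\|_*)$. Write $\gamma=\gamma_+$. We claim that for some $\kappa>0$ and all large $k$
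\begin{align}\label{wall}
|w_+(Y)|\le Ce^{-\kappa\gamma\min(k-Y,\,k/2)},\qquad
\Bigl|\gamma\int_J w_+\frac{\mu(k)}{\mu}\,e^{Y-k}\,dY\Bigr|\ge\frac13 .
\end{align}
The same argument gives the mirrored bounds for $w_-$.

The first bound implies $\gamma\|w_+\|_{L^1}\le C$. It also implies that $\gamma w_+\to0$ uniformly on $Y\le k/2$, and that the off-diagonal entries in \eqref{moments} tend to zero. The second bound keeps the diagonal entries away from zero. Hence $|a_\pm|\le C(\|f\|_*+\|g\|_*)$. Since $\|\cdot\|_*\le C\|\cdot\|_{L^1}$, the lemma follows from \eqref{wall}.

\noindent\textbf{Decay.} We have $(|w_+|^2)''=2|w_+'|^2+2\re q\,|w_+|^2\ge0$ and $w_+(-k)=0$. So $|w_+|$ is non-decreasing. On $[k/4,k]$ the quantity $U-\re c$ is comparable to $k$. Hence $\im q\ge0$ there, and both $|q|$ and $\gamma^2$ are comparable to $1+\rho k$.

Let $\chi$ be a Lipschitz cut-off supported in $[k/4,k]$. We test $\cA w_+=0$ with $\chi^2\bar w_+$ and add the real and imaginary parts. Since $\re q+\im q\ge|q|$, we get
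\[
\int\chi^2\bigl(|w_+'|^2+|q||w_+|^2\bigr)\le2\sqrt2\int|\chi\chi'||w_+'||w_+|,
\]
and therefore $\gamma^2\int\chi^2|w_+|^2\le C\int|\chi'|^2|w_+|^2$. Take $\chi$ supported in $[Y-3\ell,Y]$ and equal to $1$ on the middle third. By monotonicity,
\[
|w_+(Y-3\ell)|\le \frac{C}{\gamma\ell}\,|w_+(Y)| .
\]
We choose $\ell=2C/\gamma$ and iterate from $Y=k$ down to $k/2$, which is possible for large $k$. Together with monotonicity this gives the first bound in \eqref{wall}.

\noindent\textbf{Non-degeneracy.} Suppose that the second bound fails along a sequence with $k\to\infty$. Passing to a subsequence, we may assume that $1/\gamma\to\tau\in[0,1]$ and $q(k)/\gamma^2\to\omega^2$, where $|\omega|=1$ and $\re\omega\ge2^{-1/2}$. Since $\|\mu'\|_{L^2}\to0$ and $U(k)\ge k/C$, the quotients $\mu(k+t/\gamma)/\mu(k)$ and $q(k+t/\gamma)/q(k)$ tend to $1$, locally uniformly in $t\le0$.

The functions $W(t)=w_+(k+t/\gamma)$ satisfy $|W|\le1$, $W(0)=1$ and $W''=\gamma^{-2}qW$. They thus converge locally uniformly to the only bounded solution of the limit problem, which is $e^{\omega t}$. The first bound in \eqref{wall} controls the tails. So the expression in the second bound converges to $|\omega+\tau|^{-1}\ge1/2$, a contradiction.
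\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
We split
\[
\mu'=k^{-1}\mu_0'(Y/k)+\eps b'+Am'(Y/h)+\p_Yr
\]
and estimate the four contributions to $\theta/\mu^j$, $j=1,2$, and to $\mu''\psi$. We use that $H^1(J)$ is an algebra and embeds into $L^\infty\cap C^{1/2}$, with constants independent of $k$.

The first term is $O(1/k)$ in $L^\infty$. It is supported in $|Y|\ge kd$, where $|U-c|\ge1$. Its contribution is therefore $O(\|\psi\|/k)$, and it vanishes if $\psi$ is supported in $[-kd,kd]$.

On the support of $b'$ we have $\mu=1+O(\eps)$ and $U-c=Y+O(\eps)$, and $Y$ is bounded below. The second term thus gives the right side of \eqref{Bexp}.

The third term is supported in $|Y|\le h$. There $|\mu-1|\le CAh$ and $|U-Y|\le CAh^2$. Since $\im c\ge h$, this gives
\[
\Bigl|\frac1{\mu^j(U-c)}-\frac1{Y-c}\Bigr|\le CA,\qquad |\psi\varphi(Y)-\psi\varphi(0)|\le Ch^{1/2}\|\psi\|\|\varphi\| .
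\]
Moreover $\int A|m'(Y/h)|\,dY\le CAh$ and $\int Am'(Y/h)(Y-c)^{-1}dY=Z(\zeta)$. So the contribution to $\langle\theta/\mu^j,\varphi\rangle$ is
\[
Z\,\psi(0)\varphi(0)+O(A^2h^{1/2}\|\psi\|\|\varphi\|).
\]
The contribution to $\mu''\psi$ is $O(Ah^{1/2}\|\psi\|)$, by the $L^2$ norm of $Am'(Y/h)$.

The last term has $L^2$ norm at most $h^2$, and $|U-c|\ge h$. It contributes $O(h\|\psi\|)$. Since $A^2h^{1/2}\le\eps^2$ for large $k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]\leavevmode

\noindent\textbf{Large $\rho$.} It suffices to show that $G\to1/2$ along every sequence with $k\to\infty$ and $\rho\to\infty$. Let $(\psi,w)$ solve \eqref{P} with $f=g=\delta_0$. Then $G=\psi(0)+O(1/k)$. By Lemma \ref{lem:S}, $\psi$ and $w_0$ are bounded in $H^1$, and $w_\p\to0$ locally uniformly. Since
\[
\frac{U-c}\mu\,w_0=\frac{2\delta_0-Dw_0}{i\rho}\longrightarrow0\quad\text{in distributions},
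\]
and $(U-c)/\mu\to Y$ locally uniformly, every local limit of $w_0$ vanishes. Hence every local limit of $\psi$ lies in $H^1(\R)$ and solves $D\psi=\delta_0$. It follows that $\psi(0)\to K_1(0)=1/2$. This fixes $\rho_1$.

\noindent\textbf{Bounded $\rho$.} Let $\rho\le\rho_1$. Let $\chi$ be a smooth cut-off at scale $k$, supported in $[-kd,kd]$ and equal to $1$ on $[-kd/2,kd/2]$. Set
\[
\Psi=\chi\,(\psi^\rho+\eps\psi_1),\qquad W=\chi\,(w^\rho+\eps w_1).
\]
On the support of $\chi$ we have
\[
\frac1\mu=1-\eps b+O(\eps^2),\qquad \frac{U-c}\mu=Y-\eps\beta+O\bigl(\eps^2(1+|Y|)\bigr).
\]
The commutator $[D,\chi]\varphi=\chi''\varphi-2(\chi'\varphi)'$ is bounded in $\|\cdot\|_*$ by the $L^2$ norm of $\varphi$ on the support of $\chi'$. By the decay in Proposition \ref{prop:model}, all commutators are exponentially small in $k$. The same decay absorbs the factor $1+|Y|$. Thus \eqref{variation} gives, with errors measured in $\|\cdot\|_*$,
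\begin{align*}
D\Psi+W/\mu&=\delta_0+\eps\,b'\psi^\rho/Y+O(\eps^2),\\
\cA W&=2\delta_0+2\eps\,(b''\psi^\rho+b'\psi^\rho/Y)+O(\eps^2).
\end{align*}
The functions $\Psi$ and $W$ vanish near the walls. By uniqueness in Lemma \ref{lem:S} and by \eqref{Bexp},
\[
\Psi=\cS(\delta_0,\delta_0)+\cS\cB\Psi+O(\eps^2)\quad\text{in }H^1(J).
\]
Hence $\|\Phi-\Psi\|\le C\eps^2$, and it remains to evaluate at $Y=0$.
\end{proof}

\section{Stability in $H^s$ and Long Waves}\label{sec:stability}

In this section we return to the original variables and use \eqref{system} with $F=H=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $\eps_0\le1$, and suppose that there is a mode with $k\ge1$ and $\im c>0$. Put $f=\theta/\mu^2$ and $g=\mu''\psi+\theta/\mu$. Constants depend only on $M$ and $s$. We show that
\begin{align}\label{twobounds}
\|\psi\|_k\le C(\|f\|_{k,*}+\|g\|_{k,*})\le C\eps_0\|\psi\|_k .
\end{align}
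For small $\eps_0$ this forces $\psi=0$ and then $\theta=0$, a contradiction.

\noindent\textbf{First inequality.} We have $\|\psi\|_k=\|f-w/\mu\|_{k,*}$. Let $w_0\in H^1_0(I)$ solve $\cA w_0=2k^2g$. By Lemma \ref{lem:airy},
\[
\|w_0/\mu\|_{k,*}\le Mk^{-2}\|w_0\|_k\le2M\|g\|_{k,*}.
\]
If $I=\R$, then $w=w_0$ and we are done.

In the channel with $R=0$ we have $w=w_0+\sum_\pm a_\pm e_\pm$, where $e_\pm=e^{k(\pm y-1)}$. The no-slip conditions give $\langle f-w/\mu,e_\pm\rangle=0$. The Gram matrix $(\int e_ie_j/\mu)_{i,j=\pm}$ is bounded below by $1/(Ck)$, because the $L^2$ correlation of $e_+$ and $e_-$ is $2k/\sinh2k\le2/\sinh2<1$. Furthermore $\|e_\pm\|_k\le Ck^{1/2}$ and $\|e_\pm/\mu\|_{k,*}\le Ck^{-3/2}$. Hence $\|a_\pm e_\pm/\mu\|_{k,*}\le C\|f-w_0/\mu\|_{k,*}$, as required.

\noindent\textbf{Second inequality.} Since $k\ge1$, we have $\|\mu''\psi\|_{k,*}\le C\|\mu'\|_{L^2}\|\psi\|_k$. For the terms with $\theta$ we substitute $z=U(y)$:
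\[
\Bigl\langle\frac\theta{\mu^j},\varphi\Bigr\rangle=\int\frac{P(z)}{z-c}\,dz=i\int_0^\infty e^{itc}\hat P(t)\,dt,\qquad P\circ U=\mu'\,\mu^{1-j}\psi\varphi .
\]
In the channel $P$ is extended by zero, which is harmless because $\psi\in H^1_0$. Let $\sigma=\min(s-1,1)>1/2$. The last integral is bounded by $C\|P\|_{H^\sigma}$, uniformly in $\im c>0$. By interpolation between $L^2$ and $H^1$, multiplication by $H^1$ functions and composition with bi-Lipschitz maps are bounded on $H^\sigma$. Therefore $\|P\|_{H^\sigma}\le C\|\mu'\|_{H^\sigma}\|\psi\|_k\|\varphi\|_k$, which proves \eqref{twobounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}(b)]
Let $\mu=1$ outside $[-L,L]$. We look for
\[
c=i\zeta\Bigl(\frac V{2k}\Bigr)^{1/2},\qquad|\zeta-1|\le\frac12,
\]
so that $|c|$ and $\im c$ are comparable to $k^{-1/2}$. Constants may depend on $\mu$ and $R_0$. Given $\psi\in C([-L,L])$, define $\theta$ and $w$ by the first and third equations in \eqref{system}, and put
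\[
f=\frac\theta{\mu^2}=U''\psi\Bigl(\frac1c+\frac U{c^2}+O(k^{3/2})\Bigr),\qquad T\psi=D_k^{-1}\Bigl(f-\frac w\mu\Bigr)\Big|_{[-L,L]} .
\]
A nonzero fixed point of $T$ extends to a mode on $\R$.

The potential of $\cA$ has real part at least $kR\im c/\sup\mu\ge k^{1/2}/C$. So \eqref{kato} gives $\|w\|_{L^1}\le Ck^{3/2}\|\psi\|_{L^\infty}$. The kernel $e^{-k|y|}/(2k)$ of $D_k^{-1}$ is $\frac12$-Lipschitz, and it equals $\frac1{2k}-\frac{|y|}2+O(k)$ for $|y|\le2L$. We can therefore write $T\psi=\ell(\psi)+K\psi$, where $\ell(\psi)$ is the constant
\[
\ell(\psi)=\frac1{2k}\int f-D_k^{-1}\Bigl(\frac w\mu\Bigr)(0)=\frac1{2k}\int f+O(k^{1/2}\|\psi\|_{L^\infty}),
\]
and $K\psi=-\frac12|\cdot|*f+O(k^{3/2}\|\psi\|_{L^\infty})$. In particular $\|K\|\le Ck^{1/2}$, and
\[
\Phi:=(1-K)^{-1}1=1-\frac Pc+O(k),\qquad P=\tfrac12|\cdot|*U'',\qquad P'=U'-1 .
\]
For $\psi=\Phi$ we use $\int U''=0$ and integrate by parts to find
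\[
\int f=\frac1{c^2}\int U''(U-P)+O(k^{3/2})=-\frac V{c^2}+O(k^{3/2}).
\]
Hence $\ell(\Phi)=\zeta^{-2}+O(k^{1/2})$, and this expression is holomorphic in $\zeta$. By Rouch\'e's theorem, $\ell(\Phi)=1$ for some $\zeta=1+O(k^{1/2})$. Then $T\Phi=\Phi$. The nonlinear assertion follows from the next section, where the period plays no role.
\end{proof}

\section{Nonlinear Instability}\label{sec:nonlinear}

From now on $R>0$, and $\mu$ is a smooth profile that is unstable at $R$. We work with finite energy solutions of the type constructed by Lions \cite{Lions}, so that no global regularity is presupposed.

\begin{defi}\label{defi:weak}
A \emph{weak solution} on $[0,T]$ is a distributional solution $(u,\theta)$ of \eqref{pert}, \eqref{quad} with the following properties. Both components are weakly continuous in $L^2$, the field $u\in L^2(0,T;H^1_0)$ is divergence free, and $\mu+\theta$ stays between the infimum and the supremum of its initial value. Moreover, for all $t\le T$,
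\begin{align*}
\frac R2\|u(t)\|_{L^2}^2+\int_0^t\!\!\int\frac{\mu+\theta}2|Su|^2+RU'u_1u_2+\theta\,S\bar v:\nabla u&\le\frac R2\|u(0)\|_{L^2}^2,\\
\frac12\|\theta(t)\|_{L^2}^2+\int_0^t\!\!\int\mu'u_2\theta&\le\frac12\|\theta(0)\|_{L^2}^2 .
\end{align*}
\end{defi}

Let $\Lambda>0$ be the supremum of the growth rates of all modes with integer wave number, and let $H^\infty=\bigcap_NH^N(I)$.

\begin{lem}[Resolvent]\label{lem:resolvent}
Every mode with positive growth rate satisfies $u,\theta,Uu,U\theta\in H^\infty$, and $\Lambda<\infty$. Let $k\in\mathbb Z$ and $\re\lambda>\Lambda$, and let $F,H\in H^\infty$. Then \eqref{pert} with right side $e^{\lambda t+ikx}(F,H)$ has a solution $e^{\lambda t+ikx}(u,\theta)$ with $u\in H^1_0$ and $u,\theta,kUu,kU\theta\in H^\infty$.
\end{lem}

\begin{proof}
For $k=0$ take $u_2=0$ and $\theta=H/\lambda$, and absorb $F_2$ into the pressure. The remaining equation $R\lambda u_1-(\mu u_1')'=F_1+(\theta/\mu)'$ is solved by the Lax--Milgram lemma.

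Let $k\ne0$ and $\lambda=-ikc$. Negative wave numbers reduce to positive ones by conjugation. In the channel, eliminating $\theta$ and $w$ from \eqref{system} leaves a regular fourth order boundary value problem for $\psi$ with smooth coefficients. The Fredholm alternative and smoothness of solutions are then classical.

On $\R$, Lemma \ref{lem:airy} turns \eqref{system} into an equation $\psi=T\psi+\psi_*$ in $H^1$. The operator $T$ is compact because $\mu'$ has compact support. Its fixed points are modes, so $1-T$ is invertible when $\re\lambda>\Lambda$.

For the regularity on $\R$, note that all derivatives of the potential of $\cA$ are bounded. Suppose $\psi,w\in H^N$. Then $\cA w^{(N)}\in L^2$, so $w\in H^{N+1}$ by the $L^2$ uniqueness in Lemma \ref{lem:airy}, and $\psi\in H^{N+2}$. Thus $\psi,w,\theta\in H^\infty$. Since $R>0$, the equations for $w$ and $\theta$ now give $Uw,U\theta\in H^\infty$. Finally,
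\[
D_k(U\psi)=UD_k\psi-2U'\psi'-U''\psi\in H^\infty
\]
and $U\psi$ is tempered, so $U\psi\in H^\infty$. This argument applies to modes as well.

We may therefore test the equations for a mode with $(\bar u,\bar\theta)$. The terms with $U\p_x$ drop out of the real part. The coupling term $\theta S\bar v$ is absorbed by the dissipation, up to $C\|\theta\|_{L^2}^2$. This bounds the growth rate by a constant depending only on $\mu$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose a mode $e^{\lambda t+ikx}X_{10}$ with $\sigma:=\re\lambda>\Lambda/2$, and let $X_{01}=\overline{X_{10}}$. Its velocity is nonzero, since $\psi=0$ would imply $\theta=0$. For an integer $n$ to be fixed below we set
\[
(u^a,\theta^a)=\sum_{1\le j+l\le n}\delta^{j+l}\,e^{(j\lambda+l\bar\lambda)t+i(j-l)kx}\,X_{jl}(y).
\]
For $j+l\ge2$ we define $X_{jl}=\overline{X_{lj}}$ recursively by Lemma \ref{lem:resolvent}. The right side is the coefficient of the same monomial in the quadratic terms \eqref{quad}. This is possible because $\re(j\lambda+l\bar\lambda)\ge2\sigma>\Lambda$.

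Write $\eta(t)=\delta e^{\sigma t}$. There is $\kappa_n\in(0,1)$ such that, as long as $\eta\le\kappa_n$, the real pair $(u^a,\theta^a)$ has $W^{1,\infty}$ norm at most $1$. It solves \eqref{pert}, \eqref{quad} up to errors $(F^a,H^a)$ of size $C_n\eta^{n+1}$ in $L^2$. We let $(u^\delta,\theta^\delta)$ be its initial value.

Let $(u,\theta)$ be a weak solution with these data. For small $\delta$ we have $\mu+\theta\ge\frac12\inf\mu$. Put $z=u-u^a$, $\vartheta=\theta-\theta^a$ and $E=R\|z\|_{L^2}^2+\|\vartheta\|_{L^2}^2$. The pair $(u^a,\theta^a)$ is an admissible test function. On $\T\times\R$ this follows by cutting off its modes, at the level of the stream function when the wave number is nonzero, because $U\p_x(u^a,\theta^a)\in L^2$. Combining the weak formulation with Definition \ref{defi:weak} in the usual way gives the relative energy inequality
\begin{align*}
\frac{E(t)}2+\int_0^t\!\!\int\frac{\mu+\theta}2|Sz|^2
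\le-\int_0^t\!\!\int\ &R\,(z\cdot\nabla(\bar v+u^a))\cdot z+\frac\vartheta2\,S(\bar v+u^a):Sz\\
&+\vartheta\,z\cdot\nabla(\mu+\theta^a)+F^a\cdot z+H^a\vartheta .
\end{align*}
By Young's inequality, as long as $\eta\le\kappa_n$,
\[
E(t)\le2C_*\int_0^tE+C_n\int_0^t\eta^{2n+2},
\]
where $C_*$ depends on $\mu$ and $R$ but not on $n$. Fix $n$ with $(n+1)\sigma>C_*$. Gr\"onwall's inequality then gives $E\le C\eta^{2n+2}$.

The first order term of $u^a$ has zero mean in $x$, and its $L^2$ norm is $c_1\eta$ with $c_1>0$. Hence the $x$-dependent part of $u$ has norm at least $c_1\eta-C\eta^2$. Choose $\kappa\le\kappa_n$ with $C\kappa\le c_1/2$, and let $T_\delta=\sigma^{-1}\log(\kappa/\delta)$. The assertion follows with $\kappa_0=c_1\kappa/2$.
\end{proof}

\end{document}
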